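\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Mct}{\M^{ct}}
\newcommand{\ol}{\overline}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\eps}{\varepsilon}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Wronskians and the Torelli fiber product}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Drakengren showed that the self-fiber product of the Torelli map
$t\colon\Mct_4\to\A_4$ is nonreduced along two $8$-dimensional loci and found
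its generic scheme structure there. The proof ends with a numerical evaluation
of contour integrals. We give a short proof by hand: the coefficient responsible
for the nonreducedness is a product of two Wronskians. We also:
\begin{itemize}
\item Obtain $t_*[\Mct_4]=16\lambda_1$ and $t_*[\ol\M_4]=16\lambda_1-2D$
without excess intersection theory and without the Schottky form
\item Show that the same nonreduced structure occurs in every genus $g\ge4$
\end{itemize}
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The Torelli cycle and the Torelli fiber product}

Let $t\colon\Mct_g\to\A_g$ be the \textit{Torelli map}, which takes a complex
stable curve of compact type to its principally polarized Jacobian. Moduli
spaces are stacks, and Chow groups have rational coefficients. The map $t$ is
proper, so it defines the \textit{Torelli cycle} $T_g=t_*[\Mct_g]$. The
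\textit{Torelli fiber product}
$$\F_g=\Mct_g\times_{\A_g}\Mct_g$$
classifies triples $(C,C',\alpha)$, where $\alpha\colon J(C)\to J(C')$ is an
isomorphism of polarized Jacobians. By the \textit{local ring} of $\F_g$ at a
point we mean the complete local ring of an \'etale chart.

We give short proofs of the three theorems on genus $4$ in Drakengren's paper
\cite{D}, keeping their numbering. The first goes back to Mumford \cite{Mu}.

\begin{theorem}\label{thm1}
We have $T_4=16\lambda_1$ in $\CH^1(\A_4)$. In particular,
$t^*T_4=16\lambda_1$ in $\CH^1(\Mct_4)$.
\end{theorem}

Our main subject is the second theorem, which is due to Drakengren. It describes
the nonreduced structure of $\F_4$ that is relevant to the divisor class
$t^*T_4$. As in \cite[\S3.1]{D}, this means that one ignores loci whose image in
$\Mct_4$ has codimension at least $2$. We work over the open set
$U\subset\Mct_4$ of curves of the following types:
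\begin{itemize}
\item \textbf{Smooth type:} smooth nonhyperelliptic curves.
\item \textbf{Type $(1,3)$:} curves $C_1\cup_{p\sim q}C_2$ with $C_1,C_2$ smooth
of genera $1,3$ and $C_2$ nonhyperelliptic.
\item \textbf{Type $(2,2)$:} curves $C_1\cup_{p\sim q}C_2$ with $C_1,C_2$ smooth
of genus $2$, where neither $p$ nor $q$ is a Weierstrass point.
\end{itemize}
The complement of $U$ has codimension $2$. A bar denotes hyperelliptic
conjugation.

\begin{theorem}\label{thm2}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Over $U$, the nonreduced points of $\F_4$ lie on the $10$-dimensional
component $B$ parametrizing the triples
$$(C_1\cup_{p\sim q}C_2,\ C_1\cup_{p'\sim q'}C_2,\ \mathrm{id}),
\qquad g(C_1)=g(C_2)=2.$$
They are exactly the points of the two $8$-dimensional loci
$(p',q')=(p,\bar q)$ and $(p',q')=(\bar p,q)$.
\item At each of these points, the local ring of $\F_4$ is
$$\frac{\C[[x_1,\dots,x_{11}]]}{(x_9x_{11},\ x_{10}x_{11},\ x_{11}^2)}.$$
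\end{enumerate}
\end{theorem}

Part (ii) is stated in \cite{D} at a general point. Here it holds whenever $p$
and $q$ are not Weierstrass points. As in \cite{D}, the two loci refer to
labeled components $C_1,C_2$; exchanging the labels exchanges the loci.

The third theorem is again due to Mumford \cite{Mu}; see also \cite{HH}.

\begin{theorem}\label{thm3}
Suppose that $t$ extends to a morphism from $\ol\M_4$ to a toroidal
compactification $\ol\A_4$ whose boundary $D$ is an irreducible divisor. Then
$t_*[\ol\M_4]=16\lambda_1-2D$ in $\CH^1(\ol\A_4)$.
\end{theorem}

No result of \cite{D} is used below. We do not revisit the stratification of
$\F_g$ or the genus $5$ class computed there.

\subsection{The source of the nonreducedness}

Smooth a curve of type $(2,2)$ with parameter $s$. Let $u,v$ be the column
vectors of normalized differentials of the two components, evaluated at the
node, and let $\dot u,\dot v$ be their derivatives. Up to a constant, the
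off-diagonal block of the period matrix is
$$Q=s\,uv^T+\tfrac12s^2\,\dot u\dot v^T+O(s^3).$$
The automorphism $(1,-1)$ of the Jacobian replaces $Q$ by $-Q$. To first order
this can be undone by replacing $s$ by $-s$, which gives an extra tangent vector
to $\F_4$. However,
$$\det Q=\tfrac12\det(u,\dot u)\det(v,\dot v)\,s^3+O(s^4)$$
has a nonzero leading term of odd degree, whereas $\det(-Q)=\det Q$. This is why
the tangent vector does not extend to second order.

\subsection{Relation to earlier work}

The plan of the proof of Theorem \ref{thm2} comes from \cite[\S3.3]{D}: lift to
the Siegel space, compare the period map with its sign twist, and take an entry
of $Q$ as smoothing parameter. In \cite{D} this leads to a coefficient $\rho_4$.
It is expressed through the variational formulas of Hu and Norton \cite{HN} and
the Cauchy kernel of an explicit curve, and is then checked to be nonzero in
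MATLAB. Our contribution is to replace that step by the formula for $\det Q$,
and to choose coordinates in which one computation handles both the reduced and
the nonreduced points. The expansion of $Q$ is not new. It is contained in the
formulas of Yamada \cite{Y}, which Mason and Tuite \cite[\S3]{MT} worked out to
all orders. We prove the terms that we need by expanding on the neck, in the
manner of Fay \cite[Chapter III]{Fay}.

Mumford obtains Theorems \ref{thm1} and \ref{thm3} from modular forms. The proof
in \cite{D} adds up excess contributions from five components of $\F_4$ and six
further loci, and depends on Theorem \ref{thm2}. We observe that the diagonal
contribution found there, restricted to smooth curves, already determines $T_4$.
What remains is the adjunction formula. The same identity $13=5+8$ underlies the
known expression of the genus $4$ Mumford form in terms of the Schottky form;
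see \cite{MV}. For Theorem \ref{thm3} we use the classical description of the
boundary of the Jacobian locus by the surfaces $C-C$.

\subsection{Outline of the paper}
\begin{itemize}
\item Section \ref{fiber} lists the points of $\F_4$ over $U$ and their local
equations.
\item Section \ref{four} contains the proofs of Theorems \ref{thm1} and
\ref{thm2}, which are independent of each other.
\item Theorem \ref{thm3} is proved in Section \ref{boundary}.
\item Section \ref{higher} extends Theorem \ref{thm2}(ii) to all $g\ge4$.
\end{itemize}

\section{Points and equations of the fiber product}\label{fiber}

\subsection{The points}

We use three classical facts.
\begin{enumerate}[label=(F\arabic*)]
\item \textbf{(Torelli)} An isomorphism of polarized Jacobians of smooth curves
is induced, up to sign, by an isomorphism of the curves. The automorphism $-1$
is itself induced if and only if the curve is hyperelliptic or has genus $1$
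\cite[Theorem 12.1]{Mi}.
\item \textbf{(Unique decomposition)} An isomorphism of principally polarized
abelian varieties matches their indecomposable factors
\cite[Corollary 3.23]{CG}. For the Jacobian of a curve of compact type, these
are the Jacobians of the components of positive genus.
\item \textbf{(Local Torelli)} The period map is an immersion on the Kuranishi
space of a smooth curve that is nonhyperelliptic or has genus at most $2$
\cite{OS}. If moreover the genus is at most $3$, it is a local isomorphism, since
the dimensions agree. Curves of genus $1$ are understood to be pointed.
\end{enumerate}

\begin{lemma}\label{points}
Consider a point $(C,C',\alpha)$ of $\F_4$ with $C\in U$. If $C$ is smooth, the
point is isomorphic to $(C,C,\pm\mathrm{id})$. If $C=C_1\cup_{p\sim q}C_2$, it
is isomorphic to $(C,\ C_1\cup_{p'\sim q'}C_2,\ \pm\mathrm{id})$, where we may
take $p'=p$ in type $(1,3)$ and the sign $+$ in type $(2,2)$.
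\end{lemma}

\begin{proof}
By (F1) and (F2), we can identify the components of $C'$ of positive genus with
those of $C$ so that $\alpha$ is a sign on each factor. There are no other
components, because a stable tree with a vertex of genus $0$ has at least three
leaves, all of positive genus. On a component of genus at most $2$, we can
change the sign by composing the identification with an involution. On a
component of genus $1$, a translation then moves $p'$ to $p$.
\end{proof}

\subsection{The local equations}

Let $V,V'$ be the Kuranishi spaces of $C,C'$. A chart of $\F_g$ at
$(C,C',\alpha)$ is $V\times_{\HH_g}V'$, where the two period maps are computed
in symplectic homology bases that correspond under $\alpha$.

For $C=C_1\cup_{p\sim q}C_2$, we use the union of symplectic bases of $C_1$ and
$C_2$, and write the period matrix on $V$ as
$$\begin{pmatrix}P_1&-2\pi i\,Q\\-2\pi i\,Q^T&P_2\end{pmatrix},
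\qquad P=(P_1,P_2).$$
For $C'=C_1\cup_{p'\sim q'}C_2$ we use the same bases and put primes on the
functions on $V'$. Negating the basis of one component fixes $P$ and negates
$Q$. So if $\alpha=(\eps_1,\eps_2)$ is a pair of signs, the chart is cut out in
$V\times V'$ by
\begin{equation}\label{eqs}
P'=P,\qquad Q'=\eps Q,\qquad\text{where }\eps=\eps_1\eps_2.
\end{equation}

\section{The Torelli cycle and the fiber product in genus $4$}\label{four}

\subsection{The class $T_4$}

We need the following standard facts on divisor classes. The group $\CH^1(\A_4)$
is spanned by $\lambda_1$ \cite[\S1]{Mu}, and $\lambda_1\ne0$ in $\CH^1(\M_4)$
\cite{AC}. The canonical classes of the stacks are $K_{\M_4}=13\lambda_1$
\cite[Chapter XIII]{ACG} and $K_{\A_4}=c_1(\mathrm{Sym}^2\mathbb E)=5\lambda_1$,
where $\mathbb E$ is the Hodge bundle.

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\mathcal J\subset\A_4$ be the reduced image of $t$, and let
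$\M^\circ\subset\M_4$ be the nonhyperelliptic locus. For $C\in\M^\circ$, the
fiber of $t$ over $J(C)$ consists of the two points $(C,\pm\mathrm{id})$, by
Lemma \ref{points} and (F1). At both points $t$ is given by the same period map
$V\to\HH_4$, which is an embedding by (F3). Since $t$ is proper, the germ of
$\mathcal J$ at $J(C)$ is the image of $V$. Hence $\M^\circ$ is an \'etale
double cover of a smooth dense open part of the divisor $\mathcal J$. It follows
that $T_4=2[\mathcal J]$, and adjunction gives
$$t^*[\mathcal J]=K_{\M_4}-t^*K_{\A_4}=13\lambda_1-5\lambda_1=8\lambda_1
\quad\text{on }\M^\circ.$$
The hyperelliptic locus has codimension $2$, so $\lambda_1\neq0$ on $\M^\circ$.
As $[\mathcal J]$ is a multiple of $\lambda_1$, it equals $8\lambda_1$.
\end{proof}

\subsection{The period matrix to second order}

Let $C=C_1\cup_{p\sim q}C_2$ have smooth components of genera $g_1\ge1$ and
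$g_2\ge2$. Let $b$ denote coordinates on the product of the Kuranishi spaces of
$C_1$ and $C_2$, and let $\tau(b)$ be the pair of their period matrices. Choose
local coordinates $z,w$ centered at $p,q$ and extend them holomorphically in
$b$. Write $u(z)\,dz$ and $v(w)\,dw$ for the columns of $A$-normalized
holomorphic differentials on the two components. We suppress their dependence on
$b$, and use a dot for derivatives in $z$ or $w$.

Join the components by the neck
$$\zeta\eta=s,\qquad\text{where }\zeta=z-x,\quad\eta=w-y.$$
Then $(b,x,y,s)$ are the usual plumbing coordinates on $V$
\cite[Chapter XI, \S3]{ACG}. If $g_1=1$, the coordinate $x$ is set to $0$ and
omitted. We write $O(s^k)$ for a holomorphic multiple of $s^k$ on $V$.

\begin{lemma}\label{expansion}
We have $P=\tau(b)+O(s^2)$ and
$$Q=s\,u(x)v(y)^T+\tfrac12s^2\,\dot u(x)\dot v(y)^T+O(s^3).$$
\end{lemma}

\begin{proof}
Fix $b,x,y$, and keep the names $C_1,C_2$ for the components at $s=0$. Let
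$\omega$ be the column of the first $g_1$ normalized differentials of the
plumbed curve. Its entries are holomorphic sections of the relative dualizing
sheaf, so on the neck
$$\omega=\sum_{m,n\ge0}f_{mn}\zeta^m\eta^n\,\frac{d\zeta}{\zeta},
\qquad\frac{d\zeta}{\zeta}=-\frac{d\eta}{\eta}.$$
Away from the node, expand $\omega=\sum\phi_ks^k$ on $C_1$ and
$\omega=\sum\psi_ks^k$ on $C_2$. Then $\phi_0=u\,dz$ and $\psi_0=0$, and all
coefficients other than $\phi_0$ have zero $A$-periods. Substituting
$\eta=s/\zeta$, respectively $\zeta=s/\eta$, gives
$$\phi_k=\sum_{m\ge0}f_{mk}\,\zeta^{m-k-1}d\zeta,\qquad
\psi_k=-\sum_{n\ge0}f_{kn}\,\eta^{n-k-1}d\eta.$$
The residue theorem gives $f_{kk}=0$. From $\phi_0$ and $\psi_0$ we read off
$f_{10}=u(x)$, $f_{20}=\dot u(x)$ and $f_{01}=0$. Thus $\phi_1$ is holomorphic
with zero $A$-periods, so $\phi_1=0$. This proves the claim for $P_1$, and the
claim for $P_2$ follows by symmetry. It also gives $f_{21}=0$. The principal
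parts of $\psi_1$ and $\psi_2$ are therefore
$$-u(x)\,\eta^{-2}d\eta\qquad\text{and}\qquad-\dot u(x)\,\eta^{-3}d\eta.$$
By Riemann's bilinear relations \cite[\S III.3]{FK}, a differential on $C_2$
with zero $A$-periods and a single pole, with principal part $\eta^{-k-1}d\eta$,
has $B$-periods $2\pi i\,v^{(k-1)}(y)/k!$. Since $-2\pi i\,Q$ is the matrix of
periods of $\omega$ over the $B$-cycles of $C_2$, the formula for $Q$ follows.
\end{proof}

\begin{corollary}\label{det}
If $C\in U$ has type $(2,2)$, then $\det Q$ is a unit times $s^3$.
\end{corollary}

\begin{proof}
Lemma \ref{expansion} says that
$$Q/s=(u,\dot u)\begin{pmatrix}1&0\\0&s/2\end{pmatrix}(v,\dot v)^T+O(s^2).$$
Hence $\det(Q/s)=\frac s2\det(u,\dot u)\det(v,\dot v)+O(s^2)$. The two
Wronskians vanish only at Weierstrass points.
\end{proof}

\subsection{The local rings}

Throughout this subsection, $C=C_1\cup_{p\sim q}C_2$ lies in $U$. In type
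$(1,3)$, every term involving $x$, $X$ or $X'$ is to be omitted.

\begin{proposition}\label{apart}
Let $C'=C_1\cup_{p'\sim q'}C_2$. Suppose that the canonical map of $C_1$
separates $p$ from $p'$, or that the canonical map of $C_2$ separates $q$ from
$q'$. Then $\F_4$ is smooth at $(C,C',\pm\mathrm{id})$, with coordinates
$b,x,y,x',y'$.
\end{proposition}

\begin{proof}
By Lemma \ref{expansion}, the value of $Q/s$ at the origin is a matrix of rank
one whose column and row spaces are the canonical images of $p$ and $q$. The
same holds for $Q'/s'$ and $p',q'$. These two matrices are thus linearly
independent, so the entries of $Q-Q'=s(Q/s)-s'(Q'/s')$ generate the ideal
$(s,s')$. Modulo this ideal, $P'=P$ reads $\tau(b')=\tau(b)$, which is
equivalent to $b'=b$ by (F3).
\end{proof}

\begin{proposition}\label{together}
Consider the point $(C,C,(\eps_1,\eps_2))$, and put $\eps=\eps_1\eps_2$.
\begin{enumerate}[label=(\alph*)]
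\item If $\eps=1$, then $\F_4$ is reduced at this point.
\item If $\eps=-1$ and $C$ has type $(2,2)$, then the local ring is the one in
Theorem \ref{thm2}(ii).
\end{enumerate}
\end{proposition}

\begin{proof}
The canonical map of each component of genus at least $2$ is an immersion at the
node. After renumbering the homology bases, we may therefore assume that
$u_1,v_1$ are nonzero at the node, and that $v_2/v_1$ and (in type $(2,2)$)
$u_2/u_1$ have nonzero derivative there. Put
$$S=Q_{11},\qquad R=Q/S,\qquad X=R_{21},\qquad Y=R_{12}.$$
By Lemma \ref{expansion}, $S$ is a unit times $s$ and $R$ is holomorphic. On
$s=0$ we have
$$P=\tau(b),\qquad X=\frac{u_2(x)}{u_1(x)},\qquad Y=\frac{v_2(y)}{v_1(y)}.$$
Together with (F3), this shows that $(P,X,Y,S)$ are coordinates on $V$. We
regard $R$ as a function of them, and use the same coordinates on $V'=V$.

In \eqref{eqs}, the equations $P'=P$ and $S'=\eps S$ eliminate $P'$ and $S'$.
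What is left is the matrix equation
\begin{equation}\label{rest}
S\,\bigl(R(P,X,Y,S)-R(P,X',Y',\eps S)\bigr)=0.
\end{equation}
Its entries $(2,1)$ and $(1,2)$ generate the ideal
$$I=\bigl(S(X-X'),\ S(Y-Y')\bigr)=(S)\cap(X-X',\,Y-Y').$$
Modulo $I$, we may replace $X',Y'$ by $X,Y$ in \eqref{rest}. If $\eps=1$, the
equation then becomes trivial. So $\F_4$ is cut out by the radical ideal $I$,
which proves (a).

In case (b), only the entry $(2,2)$ remains. By Corollary \ref{det},
$$R_{22}=XY+\frac{\det Q}{S^2}=XY+S\,\rho(P,X,Y,S)$$
for a unit $\rho$. Modulo $I$, the remaining equation is therefore
$$S^2\bigl(\rho(P,X,Y,S)+\rho(P,X,Y,-S)\bigr)=0.$$
The second factor is a unit, so $\F_4$ is cut out by $I+(S^2)$. Take
$x_1,\dots,x_8$ to be the coordinates $P,X,Y$, centered at the point, and put
$(x_9,x_{10},x_{11})=(X-X',\,Y-Y',\,S)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Take a point of $\F_4$ over $U$, in the form given by Lemma \ref{points}. If $C$
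is smooth, the chart is $V\times_{\HH_4}V=V$ by (F3), and this is smooth. Let
$C$ be nodal. By Proposition \ref{apart}, the point is smooth unless $p',q'$
have the same canonical images as $p,q$. The same proposition shows that $B$ is
a component of dimension $10$.

In type $(1,3)$ the canonical map of $C_2$ is injective, so only the points
$(C,C,\pm\mathrm{id})$ remain. They are reduced by Proposition
\ref{together}(a).

In type $(2,2)$ the remaining points have $\alpha=\mathrm{id}$,
$p'\in\{p,\bar p\}$ and $q'\in\{q,\bar q\}$. The hyperelliptic involutions
identify such a point with $(C,C,(\eps_1,\eps_2))$, where $\eps_1=-1$ exactly
when $p'=\bar p$, and $\eps_2=-1$ exactly when $q'=\bar q$. By Proposition
\ref{together}, the point is reduced if $(p',q')$ is $(p,q)$ or
$(\bar p,\bar q)$. It has the stated nonreduced local ring if $(p',q')$ is
$(p,\bar q)$ or $(\bar p,q)$. Each of the last two loci is parametrized, with
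finite fibers, by an open subset of $\M_{2,1}\times\M_{2,1}$, and so has
dimension $8$.
\end{proof}

\begin{remark}
Some restriction on $C$ is necessary in Theorem \ref{thm2}(i). At a smooth
hyperelliptic curve of genus $4$, the period map has the local form
$(h_1,\dots,h_7,r_1^2,r_1r_2,r_2^2)$ \cite{OS}. With $a_i=r_i-r_i'$ and
$c_i=r_i+r_i'$, the equations of $\F_4$ are $h=h'$ and
$a_1c_1=a_2c_2=a_1c_2+a_2c_1=0$. Thus $a_1c_2$ is a nonzero nilpotent. This
locus has dimension $7$, so it does not affect $t^*T_4$.
\end{remark}

\section{The Torelli cycle on $\ol\A_4$}\label{boundary}

Let $\ol\A_4^{\le1}\subset\ol\A_4$ be the smooth open substack of degenerations
of torus rank at most $1$, and let $D^\circ$ be its boundary. Let
$\mathcal X_3\to\A_3$ be the universal abelian threefold. We recall the standard
description of the boundary; see \cite[\S1]{Mu}, \cite[\S18]{N} and
\cite[Chapter III]{Fay}.
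\begin{enumerate}[label=(B\arabic*)]
\item The stack $D^\circ$ is the quotient of $\mathcal X_3$ by the fiberwise
involution $-1$. Let $j\colon\mathcal X_3\to D^\circ$ be the resulting \'etale
double cover. On a fiber $(A,\Theta)$ of $\mathcal X_3$, the classes
$j^*\lambda_1$ and $j^*D$ are numerically $0$ and $-2\Theta$.
\item Over $\ol\A_4^{\le1}$, the divisor $t^*D$ is the divisor $\Delta_{irr}$ of
curves with a nonseparating node, with multiplicity one. The composition of the
gluing map $\Mct_{3,2}\to\Delta_{irr}$ with $t$ is $j\circ a$, where
$a(C,p,q)=(J(C),\mathcal O(p-q))$ for smooth $C$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm3}]
By Theorem \ref{thm1} and excision, $t_*[\ol\M_4]=16\lambda_1-mD$ for some
$m\in\mathbb Q$. The gluing map has degree $2$. By (B2) and the projection
formula, the restriction of $t_*[\ol\M_4]$ to $D^\circ$ is therefore
$$t_*[\Delta_{irr}]=\tfrac12\,j_*a_*[\Mct_{3,2}].$$
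The cycle $a_*[\Mct_{3,2}]$ is invariant under $-1$, as one sees by exchanging
$p$ and $q$. Pulling back by $j$ thus gives
$$j^*(16\lambda_1-mD)=a_*[\Mct_{3,2}].$$

Restrict this to a general fiber $A=J(C)$. The left side is numerically
$2m\Theta$ by (B1). The fiber of $\Mct_3\to\A_3$ over $A$ consists of the two
reduced points $(C,\pm\mathrm{id})$. So the right side is twice the pushforward
of $[C\times C]$ under $(p,q)\mapsto p-q$. Since $-1$ acts trivially on
$H_2(A)$, this pushforward is homologous to the one under $(p,q)\mapsto p+q$.
The latter map has degree $2$ onto a translate of $\Theta$. Hence
$2m\Theta=4\Theta$ numerically, and $m=2$.
\end{proof}

\section{Outlook on higher genus}\label{higher}

The nonreducedness of $\F_g$ for all $g\ge4$ is stated in \cite{D}, and
Question 1 there asks for its precise structure. The computation above gives the
answer at the following points, which exist in every genus $g\ge4$.

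\begin{proposition}
Let $C=C_1\cup_{p\sim q}C_2$ have genus $g$. Suppose that each $C_i$ is smooth,
and is either nonhyperelliptic of genus at least $3$, or of genus $2$ and
attached at a non-Weierstrass point. Then the local ring of $\F_g$ at
$(C,C,(1,-1))$ is
$$\frac{\C[[x_1,\dots,x_{n}]]}{(x_{n-2}x_{n},\ x_{n-1}x_{n},\ x_{n}^2)},
\qquad n=3g-1.$$
\end{proposition}

\begin{proof}
By (F3), we can choose $3g-6$ entries $P_0$ of $P$ that can replace the
coordinates $b$ on $s=0$. Lemma \ref{expansion} then gives $P=h(P_0)+O(s^2)$ for
a holomorphic map $h$. Number the bases and define $S,R,X,Y$ as in type $(2,2)$
of Proposition \ref{together}. Then $(P_0,X,Y,S)$ are coordinates on $V$. The
Wronskians of $(u_1,u_2)$ and $(v_1,v_2)$ are nonzero at the node, so the proof
of Corollary \ref{det} applies to the upper left $2\times2$ block of $Q$. As in
Proposition \ref{together}(b), the equations \eqref{eqs} for $P_0$ and for this
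block amount to
$$P_0'=P_0,\qquad S'=-S,\qquad S(X-X')=S(Y-Y')=S^2=0.$$
These imply all the other equations. Indeed, they give $P'=h(P_0)=P$. They also
give $Q+Q'=S(R-R')=0$, because the entries of $R-R'$ lie in the ideal
$(X-X',\,Y-Y',\,S)$.
\end{proof}

\end{document}
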